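\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\nrm{\lVert}{\rVert}
\DeclarePairedDelimiter\ip{\langle}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
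\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The Hardy--Littlewood property is an isomorphic invariant]{The Hardy--Littlewood property of a Banach lattice is an isomorphic invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the boundedness of the lattice Hardy--Littlewood maximal operator, and hence the existence of a sparse domination for it, depends only on the Banach space underlying the lattice and not on its order. More generally, the Hardy--Littlewood property passes from a Banach lattice to every Banach lattice that is isomorphic to a complemented subspace of it. Neither finite cotype nor order continuity is assumed.
\end{abstract}

\maketitle

\section{Introduction}

The Fefferman--Stein inequality \cite{FS71} bounds the Hardy--Littlewood maximal operator, applied coordinate by coordinate, on functions with values in $\ell^q$. The Banach lattices in which the same inequality holds were singled out by Garc\'ia-Cuerva, Mac\'ias and Torrea \cite{GMT93}, after the work of Bourgain \cite{Bo84} and Rubio de Francia \cite{Ru86} on singular integrals. They have since become a standard setting for vector-valued maximal inequalities and for vector-valued sparse domination \cite{HL19,LN22}.

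We study which features of a lattice decide whether it belongs to this class. Let $E$ be a real Banach lattice, let $\mc D$ be a finite collection of dyadic cubes in $\R^d$, and write $\ip{f}_Q$ for the average of $f$ over $Q$. The \emph{lattice maximal operator} is
\[
\widetilde M_{\mc D}f:=\sup_{Q\in\mc D}\ip{\abs f}_Q\ind_Q,\qquad f\in L^1_{\mathrm{loc}}(\R^d;E),
\]
where the modulus and the supremum are those of $E$. We are concerned with the following two properties.
\begin{itemize}
\item $E$ has the \emph{Hardy--Littlewood property} if the operators $\widetilde M_{\mc D}$ are bounded on $L^p(\R^d;E)$ uniformly in $\mc D$. This does not depend on $p\in(1,\infty)$ or on $d$.
\item $E$ \emph{admits sparse domination with exponent} $q\in[1,\infty)$ if there is a constant $C$ such that, for all $f$ and $\mc D$, some sparse collection $\mc S\subseteq\mc D$ satisfies
\[
\nrm{\widetilde M_{\mc D}f}_E\le C\Bigl(\sum_{Q\in\mc S}\ip{\nrm f_E}_Q^q\ind_Q\Bigr)^{1/q}\quad\text{a.e.}
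\]
Here \emph{sparse} means that the cubes $Q\in\mc S$ contain pairwise disjoint sets of measure at least $\frac12\abs Q$.
\end{itemize}
H\"anninen and Lorist \cite{HL19} showed that $E$ admits sparse domination with some exponent exactly when it has the Hardy--Littlewood property. They also showed that the supremum of the admissible exponents is then the convexity index $q^*(E):=\sup\{q:E\text{ is $q$-convex}\}$. So the exponent is understood geometrically, while the existence of a domination is reduced to a property that is defined by an inequality for lattice suprema.

One Banach space can carry many inequivalent lattice structures, and a linear isomorphism has no reason to respect suprema. This leads to a basic question.

\begin{problem}\label{prob}
Is the Hardy--Littlewood property a property of Banach spaces? That is, if two Banach lattices are linearly isomorphic and one of them has it, must the other have it too?
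\end{problem}

The known positive results go through the UMD property, which makes no reference to an order. By \cite{Bo84,Ru86}, a lattice $E$ is UMD if and only if both $E$ and $E^*$ have the Hardy--Littlewood property. Recently Lerner \cite{Le26} proved Nieraeth's conjecture \cite{Ni24} that, on a Banach function space of finite concavity, the boundedness of the maximal operator passes to the associate space. Lerner works with scalar functions on $\R^d$, and the lattice-valued counterpart of his theorem is that the Hardy--Littlewood property and finite cotype together imply UMD. We therefore regard the finite cotype case of Problem~\ref{prob} as due to him.

This route is closed for lattices without finite cotype, which is exactly where the Hardy--Littlewood property differs from UMD. There the property is sensitive to the position of $\ell^\infty$ in the lattice. For instance, $\ell^2(\ell^\infty)$ has it and $\ell^\infty(\ell^2)$ does not, although each of them is isomorphic to a subspace of the other.

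Our main result answers Problem~\ref{prob} for all Banach lattices, and in a stronger form. We denote by $H(E)$ the $L^2$-norm of the lattice maximal operator (Definition~\ref{def:H}).

\begin{theorem}\label{thm:main}
Let $E$ and $F$ be Banach lattices such that $E$ is isomorphic, as a Banach space, to a complemented subspace of $F$. If $F$ has the Hardy--Littlewood property, then so does $E$. More precisely, if $T\colon E\to F$ and $P\colon F\to E$ are bounded linear operators with $PT=I_E$, then
\[
H(E)\le\exp\Bigl(C\bigl(\nrm T\,\nrm P\,H(F)\bigr)^4\Bigr),
\]
where $C$ is an absolute constant.
\end{theorem}

The operators $T$ and $P$ need not be positive or regular. In particular, if the Fefferman--Stein inequality holds with respect to one unconditional basis of a Banach space, then it holds with respect to every unconditional basis and every other lattice structure on that space. Together with \cite{HL19}, the theorem shows how much of the theory of sparse domination is independent of the order.

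\begin{corollary}\label{cor:sparse}
Let $E$ and $F$ be Banach lattices, with $E$ isomorphic to a complemented subspace of $F$. If $F$ admits sparse domination with exponent $r\in[1,\infty)$, then $E$ admits it with some exponent $q>1$, and with every exponent $1\le q<\min\{r,2\}$.
\end{corollary}

Thus the existence of a sparse domination is an isomorphic invariant, and so is the minimum of $2$ and the critical exponent. The truncation at $2$ is unavoidable. Theorem~\ref{thm:main} also yields the following extension of the lattice form of Lerner's theorem, which is the case $E=F$.

\begin{corollary}\label{cor:umd}
Let $F$ be a Banach lattice with the Hardy--Littlewood property. Every Banach lattice of finite cotype that is isomorphic to a complemented subspace of $F$ is UMD.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} behaves differently from the usual invariance results for type, cotype or UMD. It fails for subspaces and for quotients, its analogue for operators that factor through $F$ is false, and no bound linear in $\nrm T\nrm P$ is possible (Proposition~\ref{prop:examples}). We leave two questions open. Is the exponential in Theorem~\ref{thm:main} needed, our lower bound being only quadratic? Does Corollary~\ref{cor:umd} hold for complemented subspaces that are not isomorphic to lattices?
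\end{remark}

The proof starts from a classical idea in the study of lattice structures on Banach spaces \cite{BCLT85,CK98,Ka93,KW94}: by Krivine's theorem, $E$ can be modelled inside $F(\ell^2)$. This alone does not suffice, because $F(\ell^2)$ may fail the Hardy--Littlewood property. We split the maximal function of $f$ into a part that is controlled directly and a part that is the maximal function of a much smaller function. The strategy of gaining a small factor on deep stopping generations is also that of Lerner's pruning lemma \cite[Lemma 3.1]{Le26}, where the gain comes from concavity. Here it comes from large deviations of Rademacher sums, which the maximal operator of $F$ detects. The main new tool is a coupled system of stopping times in the two lattices, in which those of $E$ are medians of those of $F$.

Section~\ref{sec:prelim} collects the results that we use. In Section~\ref{sec:model} we extract three inequalities from the operators $T$ and $P$, and in Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} from them. The corollaries are proved in Section~\ref{sec:cor}, and the examples are given in Section~\ref{sec:examples}. Appendix~\ref{sec:app} contains an elementary lower bound for maxima of Rademacher sums.

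\section{Preliminaries}\label{sec:prelim}

Our reference for Banach lattices is \cite{LT79}. From now on $C$ denotes an absolute constant, which may change from line to line.

For $N\in\N$, let $\Omega=\Omega_N$ be the finite set of dyadic subintervals of $[0,1)$ of length $2^{-N}$, with the uniform probability measure. For $0\le n\le N$, let $\mc F_n$ be the $\sigma$-algebra on $\Omega$ generated by the dyadic intervals of length $2^{-n}$, and let $\E_n$ be the corresponding conditional expectation. We also put $\mc F_{N+1}:=\mc F_N$ and $\E_{N+1}:=\E_N$. For $f\colon\Omega\to E$ we write
\[
Mf:=\max_{0\le n\le N}\E_n\abs f,
\]
and we abbreviate $L^2(\Omega;E)$ to $L^2(E)$.

\begin{definition}\label{def:H}
$H_N(E)$ is the least constant such that $\nrm{Mf}_{L^2(E)}\le H_N(E)\nrm f_{L^2(E)}$ for all $f\colon\Omega_N\to E$, and $H(E):=\sup_NH_N(E)$.
\end{definition}

\begin{remark}~
\begin{itemize}
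\item For a nonzero lattice we always have $1\le H_N(E)\le N+1$.
\item Localizing to the maximal intervals of $\mc D$ and rescaling shows that $H(E)$ is the supremum of the norms of the operators $\widetilde M_{\mc D}$ on $L^2(\R;E)$. By the independence of $p$ and $d$ (see \cite{GMT93} and \cite[Section 2]{HL19}), $E$ has the Hardy--Littlewood property if and only if $H(E)<\infty$.
\item $H_N(E)$ is the norm of the linear map $f\mapsto(\E_nf)_{n=0}^N$ from $L^2(E)$ to $L^2(E(\ell^\infty_{N+1}))$. The duals of $E(\ell^\infty_{N+1})$ and $E(\ell^1_{N+1})$ are $E^*(\ell^1_{N+1})$ and $E^*(\ell^\infty_{N+1})$, respectively \cite[Section 1.d]{LT79}. Hence $H(E^{**})=H(E)$.
\item A lattice with the Hardy--Littlewood property is $q$-convex for some $q>1$ \cite[Theorem 2.8]{GMT93}.
\end{itemize}
\end{remark}

\begin{example}
Doob's inequality gives $H(L^\infty)\le2$. More generally, $H(W(\ell^\infty))\le H(W)$ for every Banach function space $W$, since $\sup_jMf_j\le M(\sup_j\abs{f_j})$. So the spaces $L^p(L^\infty)$, $1<p<\infty$, are admissible choices of $F$ in Theorem~\ref{thm:main}.
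\end{example}

We shall use three classical theorems.

\subsection*{Krivine's theorem}
If $U\colon X\to Y$ is a bounded linear operator between Banach lattices, then, with $K_G$ the Grothendieck constant,
\begin{equation}\label{eq:krivine}
\nrm[\Big]{\Bigl(\sum_i\abs{Ux_i}^2\Bigr)^{1/2}}_Y\le K_G\nrm U\,\nrm[\Big]{\Bigl(\sum_i\abs{x_i}^2\Bigr)^{1/2}}_X
\end{equation}
for all finite families $(x_i)$ in $X$ \cite[Theorem 1.f.14]{LT79}.

\subsection*{Representation by functions}
Let $Z$ be an order continuous Banach lattice with a weak unit. Then $Z$ is lattice isometric to an ideal of $L^1(K,\mu)$, for some probability space $(K,\mu)$, in which the simple functions are dense. Moreover, $Z^*$ consists of the measurable functions $a$ for which
\begin{equation}\label{eq:kothe}
\nrm a_{Z^*}=\sup\Bigl\{\int_K\abs a\gamma\dd\mu:\ \gamma\ge0\text{ simple},\ \nrm\gamma_Z\le1\Bigr\}<\infty,
\end{equation}
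and it contains $L^\infty(K,\mu)$ \cite[Theorem 1.b.14]{LT79}. This applies to every band generated by finitely many vectors in an order continuous lattice. Such a band is the range of a band projection.

We call $f\colon\Omega\to Z^*$ \emph{simple} if each $f(t)$ is a simple function on $K$. We then view $f$ as a function on $\Omega\times K$.

\subsection*{The weak type Fefferman--Stein inequality}
There is an absolute constant $C_0$ such that, for every finite measure $\kappa$ on $K$, every simple $f\ge0$ and every $0\le n\le N$, the set
\begin{equation}\label{eq:FS}
\Bigl\{t\in\Omega:\ \nrm[\big]{\max_{k\ge n}\E_kf(t)}_{L^2(\kappa)}>C_0\,\E_n\bigl(\nrm f_{L^2(\kappa)}\bigr)(t)\Bigr\}
\end{equation}
has conditional probability at most $\frac1{16}$ given $\mc F_n$. This is the weak $L^1$-bound for the $\ell^2$-valued maximal operator \cite[Theorem 1]{FS71}, applied on each dyadic interval of length $2^{-n}$.

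\section{Three inequalities for complemented lattices}\label{sec:model}

In this section and the next, $E$, $F$, $T$ and $P$ are as in Theorem~\ref{thm:main}, with $E\ne\{0\}$. We fix $N$ and put
\[
H:=H(F)<\infty,\qquad\lambda:=\nrm T\nrm P\ge1.
\]

\subsection*{Reduction to a function space}
Since $F$ is $q$-convex for some $q>1$, its dual has finite concavity and so contains no copy of $c_0$. Neither does $E^*$, which $P^*$ embeds into $F^*$. Hence $E^*$ and $F^*$ are order continuous \cite[Section 1.a]{LT79}.

Given $f\colon\Omega\to E$, choose positive functionals $e_t^*$ of norm one with $\ip{Mf(t),e_t^*}=\nrm{Mf(t)}_E$ for $t\in\Omega$. Let $Z$ be the band of $E^*$ that they generate, and let $X:=Z^*$. Because $Z$ is an ideal, restriction to $Z$ is a contractive lattice homomorphism from $E$ to $X$. It preserves the norm of each $Mf(t)$. Therefore
\begin{equation}\label{eq:reduction}
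\nrm{Mf}_{L^2(E)}\le H_N(X)\nrm f_{L^2(E)},
\end{equation}
and it suffices to estimate $H_N(X)$ for every such band $Z$.

We represent $Z$ and $X$ on a probability space $(K,\mu)$. Statements about functions on $K$ are meant $\mu$-almost everywhere. With $\Pi\colon E^*\to Z$ the band projection, put
\[
V:=P^*|_Z\colon Z\to F^*,\qquad U:=(\Pi T^*)^*\colon X\to F^{**}.
\]
Then $\nrm V\le\nrm P$ and $\nrm U\le\nrm T$. Since $T^*P^*=I_{E^*}$, we have
\begin{equation}\label{eq:biorth}
\ip{Ua,V\gamma}=\int_Ka\gamma\dd\mu,\qquad a\in X,\ \gamma\in Z.
\end{equation}

\subsection*{Square functions and an averaging operator}
By a \emph{partition} we mean a finite partition of $K$ into sets of positive measure, modulo null sets. Let $\mc P$ be a partition, and let $Z_{\mc P}$ be the band of $F^*$ generated by the vectors $v_I:=V\ind_I$, $I\in\mc P$. We represent $Z_{\mc P}$ and $Y_{\mc P}:=Z_{\mc P}^*$ on a probability space $(S_{\mc P},\nu_{\mc P})$. As $Y_{\mc P}$ is lattice isometric to a band of $F^{**}$, we have $H(Y_{\mc P})\le H$.

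Define $U_{\mc P}\colon X\to Y_{\mc P}$ by $U_{\mc P}a:=(Ua)|_{Z_{\mc P}}$, and put $u_I:=U_{\mc P}\ind_I$. We fix finite measurable representatives of $u_I$ and $v_I$, and suppress their dependence on $\mc P$. By \eqref{eq:biorth}, $\int u_Iv_I\dd\nu_{\mc P}=\mu(I)$. So the probability measure $\pi_I$ on $S_{\mc P}$ whose density is proportional to $\abs{u_Iv_I}$ satisfies
\begin{equation}\label{eq:pi}
\mu(I)\,\pi_I(A)\le\int_A\abs{u_Iv_I}\dd\nu_{\mc P}
\end{equation}
for all measurable $A\subseteq S_{\mc P}$. For $s\in S_{\mc P}$ and a simple function $a$ on $K$, we set
\[
\abs a_s:=\Bigl(\sum_{I\in\mc P}\frac{u_I(s)^2}{\mu(I)}\int_Ia^2\dd\mu\Bigr)^{1/2}.
\]
This is the $L^2$-seminorm of a finite measure on $K$. If $a$ takes a constant value $a_I$ on each $I\in\mc P$, then $\abs a_s^2=\sum_Ia_I^2u_I(s)^2$.

If $X$ is finite-dimensional, the partition into atoms is all that we need. In general, finite-dimensional sublattices need not be well complemented, so we use all partitions at once. Let $\mc U$ be an ultrafilter on the set of partitions which contains, for each partition, the set of its refinements. Let $S$ be the disjoint union of the spaces $S_{\mc P}$, and call a function on $S$ measurable if all its restrictions are. For measurable $\psi\colon S\to\R$, put
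\[
\nrm\psi_Y:=\lim_{\mc P\to\mc U}\nrm{\psi|_{S_{\mc P}}}_{Y_{\mc P}}\in[0,\infty],
\]
where a function outside $Y_{\mc P}$ has infinite norm. This functional is monotone in $\abs\psi$ and homogeneous. Since $\Omega$ is finite, the limit commutes with taking the $L^2(\Omega)$-norm. For bounded measurable $\psi$, put
\[
R\psi:=\lim_{\mc P\to\mc U}\ \sum_{I\in\mc P}\Bigl(\int_{S_{\mc P}}\psi\dd\pi_I\Bigr)\ind_I,
\]
where the limit is taken in the weak$^*$ topology of $L^\infty(K,\mu)$. Then $R$ is linear and positive, and $R1=1$.

For a set $A\subseteq S$ we write $R(A):=R\ind_A$. One should think of $R(A)(\xi)$ as the probability that a random point of $S$ associated with $\xi\in K$ lies in $A$. Inside $\nrm\cdot_Y$, the letter $s$ denotes the variable of $S$.

\subsection*{The inequalities}
The first lemma passes from $X$ to $Y$.

\begin{lemma}\label{lem:up}
For every simple $f\colon\Omega\to X$,
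\[
\nrm[\big]{\max_{0\le n\le N}\E_n\abs f_s}_{L^2(Y)}\le K_G\nrm T H\,\nrm f_{L^2(X)}.
\]
\end{lemma}

\begin{proof}
If $\mc P$ is so fine that every $f(t)$ is constant on its cells, then on $S_{\mc P}$ we have $\abs{f(t)}_s=(\sum_I\abs{U_{\mc P}(f(t)\ind_I)(s)}^2)^{1/2}$. Apply $H(Y_{\mc P})\le H$ and \eqref{eq:krivine}, and pass to the limit.
\end{proof}

The second lemma returns from $Y$ to $X$. It allows us to discard, for each $\xi$, all but a fixed proportion of the associated points $s$.

\begin{lemma}\label{lem:down}
Let $(a_j)$ be a finite family of nonnegative simple functions on $K$, let $A_j\subseteq S$ be measurable, and let $\delta>0$. If $R(A_j)\ge\delta$ on $\{a_j>0\}$ for every $j$, then
\[
\nrm[\big]{\max_ja_j}_X\le\frac{K_G\nrm P}{\delta}\,\nrm[\Big]{\Bigl(\sum_j\abs{a_j}_s^2\ind_{A_j}(s)\Bigr)^{1/2}}_Y.
\]
\end{lemma}

\begin{proof}
Restricting each $a_j$ to a set on which it attains the maximum, we may assume that the $a_j$ have disjoint supports. Let $\gamma\ge0$ be simple with $\nrm\gamma_Z\le1$. If $\gamma$ and all $a_j$ are constant on the cells of $\mc P$, denote their values by $\gamma_I$ and $a_{j,I}$. Then
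\[
\delta\int_K\gamma\max_ja_j\dd\mu\le\sum_j\int_K\gamma a_jR(A_j)\dd\mu=\lim_{\mc P\to\mc U}\sum_{I,j}\gamma_Ia_{j,I}\,\mu(I)\,\pi_I(A_j\cap S_{\mc P}).
\]
For each $I$, at most one $a_{j,I}$ is nonzero. So \eqref{eq:pi} and the Cauchy--Schwarz inequality bound the last sum by
\[
\int_{S_{\mc P}}\Bigl(\sum_I\gamma_I^2v_I(s)^2\Bigr)^{1/2}\Bigl(\sum_j\abs{a_j}_s^2\ind_{A_j}(s)\Bigr)^{1/2}\dd\nu_{\mc P}(s).
\]
By \eqref{eq:krivine} applied to $V$, the first factor has norm at most $K_G\nrm P$ in $Z_{\mc P}$. The claim follows from \eqref{eq:kothe}.
\end{proof}

The third lemma is the source of the gain. The point is that its constant is of order $1/m$, whereas a square function estimate would only give $1/\sqrt m$.

\begin{lemma}\label{lem:gain}
Let $m\in\N$ and $J:=11^m$. Let $x_0,\dots,x_N\colon\Omega\to X$ be simple, and let $\theta\colon\Omega\times S\to[0,\infty)$ be measurable. Suppose that, whenever $\theta(t,s)>0$, there are times $n_1,\dots,n_J\in\{0,\dots,N\}$ and pairwise disjoint sets $B_{j,l}\subseteq\{0,\dots,N\}$, $1\le j\le J$, $1\le l\le m$, such that
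\[
\sum_{k\in B_{j,l}}\abs{\E_{n_j}x_k(t)}_s^2\ge\theta(t,s)^2\qquad\text{for all $j$ and $l$.}
\]
The times and the sets may depend on $(t,s)$. Then
\[
\nrm\theta_{L^2(Y)}\le\frac{4\nrm TH}{m}\,\nrm[\Big]{\sum_{k=0}^N\abs{x_k}}_{L^2(X)}.
\]
\end{lemma}

\begin{proof}
Let $\mc P$ be so fine that each $x_k(t)$ takes a constant value $x_{k,I}(t)$ on each $I\in\mc P$. For independent random signs $\eps=(\eps_{k,I})$, put
\[
\Phi_\eps(t):=\sum_{k,I}\eps_{k,I}\,x_{k,I}(t)\,u_I=U_{\mc P}\Bigl(\sum_{k,I}\eps_{k,I}\,x_k(t)\ind_I\Bigr).
\]
For every choice of signs, the argument of $U_{\mc P}$ is at most $\sum_k\abs{x_k(t)}$ in modulus. Hence
\begin{equation}\label{eq:Phi}
\nrm{M\Phi_\eps}_{L^2(Y_{\mc P})}\le\nrm TH\,\nrm[\Big]{\sum_k\abs{x_k}}_{L^2(X)}.
\end{equation}
Fix $t\in\Omega$ and $s\in S_{\mc P}$ with $\theta(t,s)>0$. We apply Lemma~\ref{lem:rademacher} to the vectors $y_j:=(\E_{n_j}x_{k,I}(t)\,u_I(s))_{k,I}$ and the sets $B_{j,l}\times\mc P$. This gives
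\[
\frac m4\,\theta(t,s)\le\Ex_\eps\max_j\abs{\E_{n_j}\Phi_\eps(t)(s)}\le\Ex_\eps M\Phi_\eps(t)(s).
\]
Take norms in $L^2(Y_{\mc P})$, use the triangle inequality and \eqref{eq:Phi}, and pass to the limit.
\end{proof}

\section{The Hardy--Littlewood property passes to complemented lattices}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. It follows by absorption from a decomposition of the maximal function.

\begin{proposition}\label{prop:decomposition}
There is an absolute constant $C_1$ with the following property. For every $m\in\N$ and every simple $f\colon\Omega\to X_+$ there are $g,h\colon\Omega\to X_+$ such that $Mf\le2g+4Mh$ and
\[
\nrm g_{L^2(X)}\le C_1\lambda H\sqrt{m\,11^m}\,\nrm f_{L^2(X)},\qquad
\nrm h_{L^2(X)}\le\frac{C_1(\lambda H)^2}{\sqrt m}\,\nrm f_{L^2(X)}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ be the least integer with $\sqrt m\ge8C_1(\lambda H)^2$. For simple $f\ge0$, Proposition~\ref{prop:decomposition} gives
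\[
\nrm{Mf}_{L^2(X)}\le\Bigl(2C_1\lambda H\sqrt{m\,11^m}+\tfrac12H_N(X)\Bigr)\nrm f_{L^2(X)}.
\]
By \eqref{eq:kothe} and monotone convergence, the same holds for all $f\colon\Omega\to X_+$. Since $H_N(X)$ is finite, it follows that
\[
H_N(X)\le4C_1\lambda H\sqrt{m\,11^m}\le\exp\bigl(C(\lambda H)^4\bigr).
\]
This bound depends neither on $N$ nor on the band $Z$, so \eqref{eq:reduction} proves the theorem.
\end{proof}

The proof of the proposition may be pictured as follows. The maximal function is built from pieces $b_k$, where $b_k$ is created at time $k$. Each point $s\in S$ measures the total size of the pieces that have been created since time $k$ and are still active. When this size becomes too large, $s$ votes to switch off $b_k$. The piece $b_k$ is switched off at $\xi\in K$ once half of the points associated with $\xi$ have so voted. Pieces that are created after only a few rounds of voting form $g$. Many rounds of voting produce the configuration of Lemma~\ref{lem:gain}, and this makes the remaining pieces small.

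\begin{proof}[Proof of Proposition~\ref{prop:decomposition}]
Put $J:=11^m$. We work with sets and functions on $\Omega\times K$ and on $\Omega\times S$. The operators $\E_n$ act on the variable $t\in\Omega$, and $\mc F_n$-measurability refers to this variable. The operator $R$ acts on the variable $s$ for each fixed $t$. In particular, $R$ commutes with $\E_n$ and preserves $\mc F_n$-measurability. All functions on $\Omega\times K$ defined below are simple.

\medskip\noindent\emph{Step 1: Principal values.}
We first perform the principal cubes construction \cite{MW77} at each point of $K$. Let $a_n$ be the largest element of $\{0\}\cup2^{\Z}$ that does not exceed $\max_{k\le n}\E_kf$. Put $a_{-1}:=0$ and
\[
b_n:=a_n\ind_{\{a_n>a_{n-1}\}},\qquad0\le n\le N.
\]
Then $b_n$ is $\mc F_n$-measurable, and
\begin{equation}\label{eq:b}
b_n\le\E_nf,\qquad Mf\le2\max_nb_n.
\end{equation}
At each point, the nonzero terms among $b_0,\dots,b_N$ are distinct powers of $2$. So for every set $B$ of indices,
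\begin{equation}\label{eq:lacunary}
\sum_{n\in B}b_n\le2\max_{n\in B}b_n.
\end{equation}

On $\Omega\times S$, let $w_n$ be the smallest element of $\{0\}\cup2^{\Z}$ that is at least $\max_{k\le n}\E_k\abs f_s$, and put $w_{N+1}:=w_N$. The sequence $(w_n)$ is adapted and nondecreasing. By \eqref{eq:b}, the triangle inequality for $\abs\cdot_s$, and Lemma~\ref{lem:up},
\begin{equation}\label{eq:w}
\abs{b_n}_s\le w_n,\qquad\nrm{w_N}_{L^2(Y)}\le2K_G\nrm TH\,\nrm f_{L^2(X)}.
\end{equation}

For $0\le n\le N+1$, define
\begin{align*}
G_n&:=\Bigl\{\sum_{k=n}^N\abs{b_k}_s^2\le4C_0^2w_n^2\Bigr\}\subseteq\Omega\times S,\\
\Gamma_n&:=\bigl\{R(G_n)\ge\tfrac78\bigr\}\subseteq\Omega\times K.
\end{align*}
Thus $G_{N+1}=\Omega\times S$. For $n\le N$, we have $(\sum_{k\ge n}b_k^2)^{1/2}\le2\max_{k\ge n}\E_kf$ by \eqref{eq:b} and \eqref{eq:lacunary}. The estimate for the set \eqref{eq:FS}, applied for each $s$, therefore gives $\E_n(1-\ind_{G_n})\le\frac1{16}$. Applying $R$, we get $\E_n(1-R(G_n))\le\frac1{16}$. By Chebyshev's inequality,
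\begin{equation}\label{eq:Gamma}
\E_n\ind_{\Gamma_n}\ge\tfrac12,\qquad0\le n\le N+1.
\end{equation}

\medskip\noindent\emph{Step 2: Coupled stopping times.}
For $0\le k\le N$ we define stopping times $\rho_k$ on $\Omega\times S$ and $\sigma_k$ on $\Omega\times K$, with values in $\{k+1,\dots,N+1\}$, by
\begin{align*}
L_{k,n}&:=\sum_{j=k}^n\abs{b_j\ind_{\{\sigma_j\ge n\}}}_s^2,\qquad k\le n\le N,\\
\rho_k&:=\min\bigl\{n:\ k<n\le N,\ L_{k,n}>2m\,w_n^2\bigr\},\\
\sigma_k&:=\min\bigl\{n:\ R(\{\rho_k\le n\})\ge\tfrac12\bigr\}.
\end{align*}
Here $\rho_k:=N+1$ if no such $n$ exists.

This is a recursion in $n$. The sets $\{\rho_k\le n\}$ and $\{\sigma_k\le n\}$ are empty for $n\le k$. Once they are known for all $k$ up to time $n-1$, so are the sets $\{\sigma_j\ge n\}$. These determine first $L_{k,n}$, then $\{\rho_k\le n\}$, and then $\{\sigma_k\le n\}$. All three are $\mc F_n$-measurable.

We record three consequences of the definition. First, since $L_{k,k}\le w_k^2$,
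\begin{equation}\label{eq:load}
L_{k,n}\le2m\,w_n^2\qquad\text{if }k\le n<\rho_k.
\end{equation}
Second, since $L_{k,n}$ is nonincreasing in $k$,
\begin{equation}\label{eq:monotone}
\rho_k\le\rho_{k'}\qquad\text{if }k\le k'.
\end{equation}
Third, $\sigma_k$ is a median of $\rho_k$:
\begin{equation}\label{eq:median}
R(\{\rho_k\le n\})\ge\tfrac12\quad\text{and}\quad R(\{\rho_k\ge n\})\ge\tfrac12\qquad\text{on }\{\sigma_k=n\}.
\end{equation}

\medskip\noindent\emph{Step 3: Test functions.}
For $0\le k\le N$, put
\[
x_k:=b_k\sum_{n=k+1}^{N+1}\ind_{\{\sigma_k=n\}}\ind_{\Gamma_n}.
\]
The conditional expectations of $x_k$ retain half of $b_k$ up to time $\sigma_k$. Indeed, for $k\le n\le N$, the estimate \eqref{eq:Gamma} gives
\begin{equation}\label{eq:persist}
\E_nx_k\ge b_k\sum_{n'\ge n}\E_n\bigl(\ind_{\{\sigma_k=n'\}}\E_{n'}\ind_{\Gamma_{n'}}\bigr)\ge\tfrac12\,b_k\ind_{\{\sigma_k\ge n\}}.
\end{equation}
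We claim that nevertheless
\begin{equation}\label{eq:xnorm}
\nrm[\Big]{\sum_kx_k}_{L^2(X)}\le C\sqrt m\,\nrm P\,\nrm{w_N}_{L^2(Y)}.
\end{equation}

For $k<n\le N+1$, put $x_{k,n}:=x_k\ind_{\{\sigma_k=n\}}$ and $A_{k,n}:=\{\rho_k\ge n\}\cap G_n$. On the support of $x_{k,n}$ we have $R(A_{k,n})\ge\frac12-\frac18$, by \eqref{eq:median} and the definition of $\Gamma_n$. Also, $\sum_kx_k\le2\max_{k,n}x_{k,n}$ by \eqref{eq:lacunary}. So \eqref{eq:xnorm} follows from Lemma~\ref{lem:down}, applied for each $t$, once we show that
\begin{equation}\label{eq:xpointwise}
\sum_{k,n}\abs{x_{k,n}}_s^2\ind_{A_{k,n}}\le(2m+4C_0^2)\,w_N^2.
\end{equation}

Fix $(t,s)$, and let $\tau$ be the least $n\in\{1,\dots,N+1\}$ with $(t,s)\in G_n$. Only terms with $\rho_k\ge n\ge\tau$ contribute, so the left-hand side of \eqref{eq:xpointwise} is at most
\[
\sum_{k:\ \rho_k\ge\tau}\abs{b_k\ind_{\{\sigma_k\ge\tau\}}}_s^2.
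\]
The terms with $k\ge\tau$ add up to at most $4C_0^2w_N^2$, because $(t,s)\in G_\tau$. Let $k_0$ be the least index with $\rho_{k_0}\ge\tau$. Then $k_0\le\tau-1<\rho_{k_0}$. By \eqref{eq:load}, the terms with $k<\tau$ add up to at most $L_{k_0,\tau-1}\le2m\,w_N^2$. This proves \eqref{eq:xpointwise}, and hence \eqref{eq:xnorm}.

\medskip\noindent\emph{Step 4: The deep set is small.}
For $0\le n\le N$, let $D_n$ be the set of all $(t,s)$ for which there are indices $k_1,\dots,k_J$ with
\[
0\le k_1<\rho_{k_1}<k_2<\rho_{k_2}<\dots<k_J<\rho_{k_J}\le n\qquad\text{and}\qquad w_{k_1}=w_n.
\]
This set is $\mc F_n$-measurable, since the $\rho_k$ are stopping times. Put $\theta:=\max_nw_n\ind_{D_n}$. We show that
\begin{equation}\label{eq:theta}
\nrm\theta_{L^2(Y)}\le\frac{C\lambda H}{\sqrt m}\,\nrm{w_N}_{L^2(Y)}.
\end{equation}

Fix $(t,s)$ with $\theta>0$. Choose $n$ with $(t,s)\in D_n$ and $\theta=w_n$, take $k_1,\dots,k_J$ as above, and put $n_j:=\rho_{k_j}\le N$. The intervals $[k_j,n_j]$ are pairwise disjoint, and $w_k=\theta$ on each of them. For fixed $j$, consider the numbers
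\[
\abs{b_k\ind_{\{\sigma_k\ge n_j\}}}_s^2,\qquad k_j\le k\le n_j.
\]
Each of them is at most $\theta^2$ by \eqref{eq:w}, and their sum $L_{k_j,n_j}$ exceeds $2m\theta^2$ by the definition of $\rho_{k_j}$. Collecting consecutive terms, we find disjoint sets $B_{j,1},\dots,B_{j,m}\subseteq[k_j,n_j]$, on each of which the sum lies in $[\theta^2,2\theta^2)$. By \eqref{eq:persist},
\[
\sum_{k\in B_{j,l}}\abs{\E_{n_j}x_k}_s^2\ge\frac{\theta^2}4\qquad\text{for all $j$ and $l$.}
\]
Thus Lemma~\ref{lem:gain} applies to $\theta/2$. Combined with \eqref{eq:xnorm}, it gives \eqref{eq:theta}.

\medskip\noindent\emph{Step 5: The decomposition.}
Put $\Delta_k:=\{R(D_k)\ge\frac14\}\subseteq\Omega\times K$, and define
\[
g:=\max_kb_k(1-\ind_{\Delta_k}),\qquad h:=\max_kb_k\ind_{\Delta_k\cap\Gamma_k}.
\]
Both $b_k$ and $\Delta_k$ are $\mc F_k$-measurable, so \eqref{eq:Gamma} gives $\E_kh\ge\frac12b_k\ind_{\Delta_k}$. Hence $\max_kb_k\le g+2Mh$, and \eqref{eq:b} yields $Mf\le2g+4Mh$.

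We first estimate $h$. On $\Delta_k\cap\Gamma_k$ we have $R(D_k\cap G_k)\ge\frac14-\frac18$. If $(t,s)$ lies in some $D_k\cap G_k$ and $\tau$ is the least such $k$, then
\[
\sum_k\abs{b_k}_s^2\ind_{D_k\cap G_k}\le\sum_{k\ge\tau}\abs{b_k}_s^2\le4C_0^2w_\tau^2\le4C_0^2\theta^2.
\]
At all other points the sum on the left vanishes. By Lemma~\ref{lem:down}, \eqref{eq:theta} and \eqref{eq:w},
\[
\nrm h_{L^2(X)}\le C\nrm P\,\nrm\theta_{L^2(Y)}\le\frac{C(\lambda H)^2}{\sqrt m}\,\nrm f_{L^2(X)}.
\]

To estimate $g$, we apply Lemma~\ref{lem:down} to the functions $b_k(1-\ind_{\Delta_k})\ind_{\{\sigma_k=n\}}$ and the sets $\{\rho_k\le n\}\setminus D_k$, where $k<n\le N+1$. By \eqref{eq:median} and the definition of $\Delta_k$, its hypothesis holds with $\delta=\frac12-\frac14$. Summing over $n$, we obtain
\begin{equation}\label{eq:g}
\nrm g_{L^2(X)}\le4K_G\nrm P\,\nrm{\Sigma^{1/2}}_{L^2(Y)},
\end{equation}
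where
\[
\Sigma(t,s):=\sum_{k:\ (t,s)\notin D_k}c_k,\qquad c_k:=\abs[\big]{b_k(t)\ind_{\{\sigma_k(t,\cdot)\ge\rho_k(t,s)\}}}_s^2.
\]

Fix $(t,s)$, and let $[\alpha,\beta]$ be a maximal interval of indices in $\{0,\dots,N\}$ on which $w_k$ takes a constant value $w$. Put $k_1:=\alpha$ and, as long as $k_j\le\beta$,
\[
n_j:=\min\{\rho_{k_j},\beta\},\qquad k_{j+1}:=n_j+1.
\]
The blocks $[k_j,n_j]$ partition $[\alpha,\beta]$, and $n_j=\rho_{k_j}$ for every block but possibly the last. If $k$ lies in a block with $j>J$, then $(t,s)\in D_k$. So only the first $J$ blocks contribute to $\Sigma$.

In a given block, the last term satisfies $c_{n_j}\le w^2$ by \eqref{eq:w}. For $k_j\le k<n_j$ we have $\rho_k\ge\rho_{k_j}\ge n_j$ by \eqref{eq:monotone}. So if there are such indices $k$, then \eqref{eq:load} gives
\[
\sum_{k=k_j}^{n_j-1}c_k\le L_{k_j,n_j-1}\le2m\,w^2.
\]
Thus $[\alpha,\beta]$ contributes at most $(2m+1)Jw^2$ to $\Sigma$. The nonzero values of $w$ on different maximal intervals are distinct powers of $2$. Therefore
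\[
\Sigma\le\tfrac43(2m+1)J\,w_N^2\le4mJ\,w_N^2.
\]
Inserting this and \eqref{eq:w} into \eqref{eq:g}, we get $\nrm g_{L^2(X)}\le C\lambda H\sqrt{mJ}\,\nrm f_{L^2(X)}$, as required.
\end{proof}

\section{Sparse domination and the UMD property}\label{sec:cor}

We now derive the two corollaries stated in the introduction.

\subsection*{Sparse domination}
We use the following results of \cite[Section 2, Theorems 1.2 and 1.3]{HL19}. Sparse domination with exponent $r$ implies the Hardy--Littlewood property, and $q$-convexity for all $1\le q<r$. Conversely, the Hardy--Littlewood property and $q$-convexity, with $q>1$, imply sparse domination with exponent $q$, and hence with all smaller exponents.

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
The lattice $F$ has the Hardy--Littlewood property, and by Theorem~\ref{thm:main} so does $E$. Hence $E$ is $q$-convex for some $q>1$ and admits sparse domination with that exponent.

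Now let $1<q<p<\min\{r,2\}$. Then $F$ is $p$-convex, so $F^*$ is $p'$-concave and has cotype $p'$. As $E^*$ embeds into $F^*$, it has cotype $p'$ too, and therefore satisfies a lower $p'$-estimate. By duality $E$ satisfies an upper $p$-estimate, and so it is $q$-convex \cite[Section 1.f]{LT79}. Thus $E$ admits sparse domination with exponent $q$.
\end{proof}

\begin{remark}
By \cite[Theorem 1.3]{HL19}, the conclusion also holds with any locally finite Borel measure in place of the Lebesgue measure. The number $2$ cannot be increased. Indeed, for $2<p<\infty$, the critical exponent of $L^p(0,1)$ is $p$. In the order given by the Haar basis, the Rademacher functions are disjoint and span $\ell^2$, so the critical exponent of the same Banach space is then at most $2$.
\end{remark}

\subsection*{The UMD property}
The second half of the next proof passes from an $\ell^2$-valued maximal inequality to the dual lattice. For function spaces on $\R^d$ this implication is known (see for example \cite{SIN26}), and we include a short argument for lattices.

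\begin{proof}[Proof of Corollary~\ref{cor:umd}]
Let $E$ be the lattice in question. By Theorem~\ref{thm:main}, $H(E)<\infty$. Since $E$ has finite cotype, it is order continuous. Every separable subspace of $E$ lies in a band with a weak unit, so we may assume that $E$ is a function space.

Being $q$-convex for some $q>1$ and of finite cotype, $E$ has nontrivial type and is $K$-convex \cite[Section 7.4]{HNVW17}. By the Khintchine--Maurey inequality \cite[Theorem 1.d.6]{LT79}, the lattices $E(\ell^2_n)$ are therefore uniformly isomorphic to uniformly complemented subspaces of $L^2(\{-1,1\}^n;E)$. By Fubini's theorem, the latter lattice has the same constant $H$ as $E$. A second application of Theorem~\ref{thm:main} gives
\[
B:=\sup_nH(E(\ell^2_n))<\infty.
\]

Let $g_0,\dots,g_N\colon\Omega\to E_+$, and put
\[
g:=\sum_kg_k,\qquad d_n:=\E_ng_n,\qquad z_n:=\sum_{k\le n}d_k,\qquad w_n:=\max_{k\le n}\E_kg.
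\]
Since $\E_n\sum_{k\ge n}d_k\le w_n$, the set $G_n:=\{\sum_{k\ge n}d_k\le2w_n\}$ satisfies $\E_n\ind_{G_n}\ge\frac12$. Put $y_n:=z_n(d_n/w_n)^{1/2}$, with $0/0:=0$. By considering the first $n$ for which a point lies in $G_n$, we see that $\sum_ny_n^2\ind_{G_n}\le2z_N^2$. Also $y_n\le2M(y_n\ind_{G_n})$. Hence $y:=(\sum_ny_n^2)^{1/2}$ satisfies
\[
\nrm y_{L^2(E)}^2\le8B^2\nrm{z_N}_{L^2(E)}^2.
\]
On the other hand, $z_N^3\le3\sum_nz_n^2d_n\le3w_Ny^2$. By H\"older's inequality in the lattice $L^2(E)$,
\[
\nrm{z_N}_{L^2(E)}^3\le3\nrm{w_N}_{L^2(E)}\nrm y_{L^2(E)}^2\le24B^2H(E)\,\nrm g_{L^2(E)}\nrm{z_N}_{L^2(E)}^2.
\]
Thus $\nrm{\sum_n\E_ng_n}_{L^2(E)}\le24B^2H(E)\nrm{\sum_ng_n}_{L^2(E)}$. By duality, $H(E^*)<\infty$. So both $E$ and $E^*$ have the Hardy--Littlewood property, and $E$ is UMD by \cite{Bo84,Ru86}.
\end{proof}

\section{Complementation cannot be weakened}\label{sec:examples}

The following examples all rest on the known failure of the Hardy--Littlewood property in $\ell^\infty(\ell^q)$ for $q<\infty$; compare \cite{NPTV02}. We write $E_{N,q}:=\ell^\infty_{2^N}(\ell^q_N)$.

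\begin{proposition}\label{prop:examples}~
\begin{enumerate}[\rm(i)]
\item The lattice $\ell^\infty(\ell^2)$ is isomorphic to a subspace of an $L^\infty$-space and to a quotient of an $L^\infty$-space, but it fails the Hardy--Littlewood property.
\item The identity map from $E_{N,1}$ to $E_{N,2}$ is a product of two contractions through an $L^\infty$-space, but $M$ has norm at least $\frac12\sqrt N$ from $L^2(E_{N,1})$ to $L^2(E_{N,2})$.
\item If $N$ is a power of $2$, then $E_{N,1}$ is at Banach--Mazur distance at most $\sqrt N$ from an $L^\infty$-space, but $H(E_{N,1})\ge\frac12N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Index the coordinates of $E_{N,q}$ by pairs $(s,k)$ with $s\in\Omega_N$ and $1\le k\le N$. Let $Q_k(s)$ be the dyadic interval of length $2^{-k}$ that contains $s$, and put
\[
f(t)(s,k):=\ind_{Q_{k-1}(s)\setminus Q_k(s)}(t).
\]
For fixed $t$ and $s$, at most one $k$ gives a nonzero value. So $\nrm{f(t)}_{E_{N,q}}\le1$ for every $q$. But $\E_{k-1}f(t)(t,k)=\frac12$ for every $k$, and hence $\nrm{Mf(t)}_{E_{N,q}}\ge\frac12N^{1/q}$. This gives all three lower bounds.

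For (i), the space $\ell^1(\ell^2)$ is separable and embeds into $L^1$. So its dual embeds into $\ell^\infty$ and is a quotient of $L^\infty$.

For (ii), map the unit vectors of $\ell^1_N$ to the Rademacher functions in $L^\infty$, and map $L^\infty$ to $\ell^2_N$ by taking Rademacher coefficients. Then form $\ell^\infty$-sums.

For (iii), a Hadamard matrix has norm $1$ from $\ell^1_N$ to $\ell^\infty_N$, and its inverse has norm at most $\sqrt N$. Again form $\ell^\infty$-sums.
\end{proof}

\appendix
\section{A lower bound for maxima of Rademacher sums}\label{sec:app}

The next lemma is a special case, with explicit constants, of the Sudakov-type minoration principle for Rademacher processes (see \cite[Chapter 4]{LT91}). Its proof is elementary and uses standard arguments.

\begin{lemma}\label{lem:rademacher}
Let $m\in\N$, $J=11^m$ and $\theta>0$. Let $\Lambda$ be a finite set, let $y_1,\dots,y_J\in\R^\Lambda$, and let $\Lambda_{j,l}\subseteq\Lambda$, $1\le j\le J$, $1\le l\le m$, be pairwise disjoint sets with $\sum_{i\in\Lambda_{j,l}}y_j(i)^2\ge\theta^2$. Then independent random signs $\eps=(\eps_i)_{i\in\Lambda}$ satisfy
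\[
\Ex\max_{1\le j\le J}\abs{\ip{\eps,y_j}}\ge\frac{m\theta}4.
\]
\end{lemma}

\begin{proof}
The random variables $\zeta_{j,l}:=\sum_{i\in\Lambda_{j,l}}\eps_iy_j(i)$ are independent and symmetric, and $\Ex\zeta_{j,l}^4\le3(\Ex\zeta_{j,l}^2)^2$. By the Paley--Zygmund inequality,
\[
\mathbb P\bigl(\zeta_{j,l}\ge\tfrac\theta2\bigr)\ge\tfrac12\cdot\bigl(\tfrac34\bigr)^2\cdot\tfrac13>\tfrac1{11}.
\]
So each of the independent sums $\zeta_j:=\sum_l\zeta_{j,l}$ is at least $m\theta/2$ with probability at least $1/J$. With probability at least $1-e^{-1}\ge\frac12$, this happens for some $j$. Hence $\Ex\max_j\abs{\zeta_j}\ge m\theta/4$.

It remains to account for the other coordinates of $y_j$. Take further independent signs $\delta_1,\dots,\delta_J$. Put $\eps_i':=\delta_j\eps_i$ if $i\in\bigcup_l\Lambda_{j,l}$, and $\eps'_i:=\eps_i$ for all remaining $i$. Then $\eps'$ has the same distribution as $\eps$, and $\zeta_j=\Ex_\delta\bigl(\delta_j\ip{\eps',y_j}\bigr)$. Therefore
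\[
\max_j\abs{\zeta_j}\le\Ex_\delta\max_j\abs{\ip{\eps',y_j}},
\]
and taking the expectation over $\eps$ finishes the proof.
\end{proof}

\end{document}
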